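\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times,hyperref}

\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sI}{\mathbb{I}}
\newcommand{\bI}{\bar{\mathbb{I}}}
\newcommand{\bv}{\boldsymbol{v}}

\title{Free products, base polytopes, and extremal matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin expressed the indicator function of the base polytope of a
  free product in terms of those of its factors, deduced that the
  factors of an extremal free product are extremal, and proved a
  partial converse for semi-designs.  We give short proofs of all
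  three theorems.  The first comes from the fact that a point lies in
  the base polytope of $M\frp M'$ exactly when an associated orthant
  meets the product of the base polytopes of $M$ and $M'$.  The
  partial converse comes from an averaging argument that applies to
  all extremal matroids, so the restriction to semi-designs can be
  dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a matroid $M$, let $\bI(M)$ be the indicator function of its base
polytope $\cP(M)$, and let $\sI(M)$ be the average of $\bI(M)$ over
all permutations of the coordinates.  By work of Derksen and Fink
\cite{DF}, the function $\sI(M)$ has a unique expansion in terms of
the functions $\sI(N)$, where $N$ runs through the isomorphism classes
of nested matroids with the rank and size of $M$.  Ferroni and Fink
\cite{FF} studied the convex hull $\Omega_{r,n}$ of the coefficient
vectors $\bv_M$ of the rank-$r$ matroids on $n$ elements.  They call
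$M$ \emph{extremal} when $\bv_M$ is a vertex of this polytope.

Bonin \cite{Bonin} proved three main theorems that relate these
notions to the free product $M\frp M'$ of Crapo and Schmitt
\cite{CS1}.  The first, \cite[Theorem 3.1]{Bonin}, says that if
$\sI(M)=\sum_i a_i\,\sI(N_i)$ and $\sI(M')=\sum_j b_j\,\sI(N'_j)$ are
the expansions into nested matroids, then
\begin{equation}\label{eq:intro}
  \sI(M\frp M')=\sum_{i,j}a_ib_j\,\sI(N_i\frp N'_j),
\end{equation}
and likewise for $\bI$.  His proof starts from Hampe's formula
\cite{Hampe} for the coefficients as M\"obius values in a lattice of
chains of cyclic flats.  It then evaluates those values for
$M\frp M'$, using a product formula for some chains and an inductive
vanishing argument for the others.

We never compute a coefficient.  We show that a point of the
hypersimplex is in $\cP(M\frp M')$ if and only if $\cP(M)\times\cP(M')$
meets a certain orthant (Lemma \ref{lem:orthant}).  Multiplying the
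two expansions and counting the terms that meet this orthant gives
equation (\ref{eq:intro}).  The argument needs only the inequalities
that define a base polytope and the existence of the Euler
characteristic, whose short proof we include.  It allows the $N_i$ and
$N'_j$ to be arbitrary matroids, and it needs no assumption on loops
or coloops (Theorem \ref{thm:bilinear}).  Bonin's second theorem,
\cite[Theorem 3.4]{Bonin}, that the factors of an extremal free
product are extremal, follows in a few lines (Theorem
\ref{thm:factors}).

His third theorem, \cite[Theorem 4.7]{Bonin}, gives inequalities on
ranks and girths under which an iterated free product is extremal.
There the factors are semi-designs that maximize a certain number of
flags.  The proof develops the structure of semi-designs, optimizes
five families of invariants, and then uses the cyclic flat axioms and
a factorization criterion.  We replace it by an averaging argument for
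two factors (Theorem \ref{thm:two}): \emph{if $M$ and $M'$ are
  extremal, $M$ has no coloops, and all circuits of $M'$ have at least
  $r(M)+2$ elements, then $M\frp M'$ is extremal.}  Induction and
duality then show that Bonin's inequalities suffice for arbitrary
extremal factors without loops and coloops (Theorem \ref{thm:many}).
We recover his statement in Corollary \ref{cor:semidesign}, and
Section \ref{sec:examples} gives extremal free products that it does
not cover.

Several of the ideas that we use come from earlier work.  Ardila,
Fink, and Rinc\'on \cite{AFR} obtained valuations by asking whether a
base polytope meets a fixed convex set.  Linear relations among base
polytopes are known to pass to independence polytopes \cite{EHL,LPST},
and Ferroni and Fink used this to treat truncation
\cite[Lemmas 2.5 and 2.8]{FF}; our proof of equation (\ref{eq:intro})
is in the same spirit.  Bonin and Kung \cite[Proposition 4.11]{BK}
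computed the $\cG$-invariant of a free product by shuffling rank
sequences.  Their rule is bilinear, so, with the universality theorem
of \cite{DF}, it gives another route to the symmetrized identity.  The
proof of Theorem \ref{thm:factors} is a condensed form of Bonin's, and
the use of submodularity to single out one set in the proof of Theorem
\ref{thm:two} is also adapted from \cite{Bonin}.  No result of
\cite{Bonin} is assumed in our proofs.

Section \ref{sec:background} states the facts that we take from the
literature.

\section{Background}\label{sec:background}

Our matroid terminology is that of \cite{Oxley}.  We write
$\eta(X)=|X|-r(X)$ for the nullity of a set; this function is
nondecreasing and supermodular.  The girth $g(K)$ is the least size of
a circuit of $K$, and using this symbol presupposes that $K$ has a
circuit.  A flat is \emph{cyclic} if it is a union of circuits.  For a
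vector $z$, we set $z(X)=\sum_{e\in X}z_e$.

Throughout, $M$ and $M'$ are matroids of ranks $r$ and $r'$ on
disjoint sets $E$ and $E'$ of sizes $m$ and $m'$.

\subsection{The free product and nested matroids}

The following facts are in \cite[Sections 3 and 4]{CS2}.  The bases of
the \emph{free product} $M\frp M'$ are the $(r+r')$-subsets $D$ of
$E\cup E'$ for which $D\cap E$ is independent in $M$ and $D\cap E'$
spans $M'$.  For $A\subseteq E$ and $B\subseteq E'$,
\begin{equation}\label{eq:rank}
  r_{M\frp M'}(A\cup B)=\min\{r_M(A)+|B|,\ r+r_{M'}(B)\}.
\end{equation}
The operation is associative, $(M\frp M')^*=M'^*\frp M^*$, and the
restriction to $E$ and the contraction by $E$ are $M$ and $M'$,
respectively.  If $D$ is a basis of a matroid $K$ and
$X\subseteq E(K)$, then $D\cap X$ is independent in $K|X$ and $D-X$
spans $K/X$.  Hence, as noted in \cite[Proposition 4.2]{CS2},
\begin{equation}\label{eq:weak}
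  \text{each basis of $K$ is a basis of $(K|X)\frp(K/X)$.}
\end{equation}

A matroid is \emph{nested} if its cyclic flats form a chain.  For a
word $w=w_1w_2\ldots w_n$ in the letters $0$ and $1$, set
$N_w=U_{w_1,1}\frp U_{w_2,1}\frp\cdots\frp U_{w_n,1}$, so each $1$
adds a coloop and each $0$ is a free extension.  The nonempty cyclic
flats of $N_w$ are the initial segments that end a maximal run of
zeros, and the rank of such a segment is its number of ones.  Each
nested matroid is isomorphic to exactly one $N_w$ (see, e.g.,
\cite[Section 2.1]{BoninChar}).  Associativity gives
$N_u\frp N_w=N_{uw}$.

\subsection{Base polytopes and extremal matroids}

The \emph{base polytope} $\cP(K)$ is the convex hull of the
characteristic vectors of the bases of $K$.  By Edmonds
\cite{Edmonds},
\begin{equation}\label{eq:edmonds}
  \cP(K)=\{z\in[0,1]^{E(K)}\,:\,z(E(K))=r(K),\
  z(X)\leq r_K(X)\text{ for all }X\}.
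\end{equation}
We write $\mathbf{1}_P$ for the indicator function of a set $P$.  Thus
$\bI(K)=\mathbf{1}_{\cP(K)}$, and $\sI(K)$ is the average of
$\bI(\sigma K)$ over the permutations $\sigma$ of $E(K)$.  We view
$\sI(K)$ as a symmetric function on $\mathbb{R}^n$, where $n=|E(K)|$;
it depends only on the isomorphism class of $K$.

The functions $\sI(N_w)$, for the words $w$ of length $n$ with $r$
ones, form a basis of the span of the functions $\sI(K)$, for the
rank-$r$ matroids $K$ on $n$ elements (\cite{DF}; see
\cite[Sections 2 and 3]{FF}).  The vector $\bv_K$ is defined by
$\sI(K)=\sum_w\bv_K(w)\,\sI(N_w)$, and $\Omega_{r,n}$ is the convex
hull of these vectors.

By a \emph{decomposition} of $K$ we mean an equation
$$\sI(K)=\sum_h c_h\,\sI(K_h),\qquad c_h>0,\qquad \sum_h c_h=1,$$
in which each $K_h$ has the rank and size of $K$.  By the definition
of a vertex, $K$ is extremal if and only if $\sI(K_h)=\sI(K)$ for all
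$h$ in every decomposition of $K$.  Since $\cP(K^*)$ is the image of
$\cP(K)$ under $z\mapsto(1,\ldots,1)-z$, duals of extremal matroids
are extremal.

\subsection{Valuative invariants and the $\cG$-invariant}

This subsection is used only in Section \ref{sec:converse}.  A
real-valued matroid invariant $f$ is \emph{valuative} if it satisfies
every linear relation that the functions $\bI(K)$ satisfy.  It then
satisfies every linear relation among their averages $\sI(K)$.  In
particular, $f(K)=\sum_h c_hf(K_h)$ in any decomposition of $K$.

The \emph{rank sequence} of an ordering $e_1e_2\ldots e_n$ of $E(K)$
is the word whose $i$th letter is
$r_K(\{e_1,\ldots,e_i\})-r_K(\{e_1,\ldots,e_{i-1}\})$.  Derksen's
invariant $\cG(K)$ is the formal sum of the rank sequences of all $n!$
orderings \cite{Derksen}.  Its coefficients are valuative, and they
span the space of rational-valued valuative invariants
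\cite[Theorem 1.1]{DF}.  For each point $z$, the map
$K\mapsto\sI(K)(z)$ is such an invariant.  So, for matroids $K_h$ of
one rank and size and for real numbers $c_h$,
\begin{equation}\label{eq:universal}
  \sum_h c_h\,\sI(K_h)=0\quad\text{if and only if}\quad
  \sum_h c_h\,\cG(K_h)=0.
\end{equation}

Multiply words by concatenation.  Cutting each ordering after its
$k$th element shows that the terms of $\cG(K)$ that have exactly $j$
ones among their first $k$ letters add up to
\begin{equation}\label{eq:cut}
  \sum_{X\,:\,|X|=k,\ r_K(X)=j}\cG(K|X)\,\cG(K/X).
\end{equation}
The coefficients in this expression have sum
$k!\,(n-k)!\,\rho_{k,j}(K)$, where $\rho_{k,j}(K)$ is the number of
$k$-sets of rank $j$.  Thus $\rho_{k,j}$ is valuative.

\section{The base polytope of a free product}\label{sec:polytope}

Our first goal is Theorem \ref{thm:bilinear}, which contains equation
(\ref{eq:intro}).  The lemma below is the classical fact that the
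Euler characteristic is well defined.  The slicing proof goes back to
Hadwiger \cite{Hadwiger}; see also \cite[Section I.7]{Barvinok}.

\begin{lemma}\label{lem:euler}
  Let $P_1,\ldots,P_t$ be compact convex subsets of $\mathbb{R}^d$.
  If $\sum_h c_h\mathbf{1}_{P_h}=0$, then
  $\sum_{h\,:\,P_h\ne\emptyset}c_h=0$.
\end{lemma}

\begin{proof}
  We induct on $d$, the case $d=0$ being clear.  Discard the empty
  sets, and let $[\alpha_h,\beta_h]$ be the projection of $P_h$ onto
  the last coordinate.  The induction hypothesis, applied in the
  hyperplane $z_d=\tau$, shows that the $c_h$ with
  $\tau\in[\alpha_h,\beta_h]$ have sum zero.  Subtracting the same
  equation for $\tau+\varepsilon$, with $\varepsilon>0$ small, shows
  that the $c_h$ with $\beta_h=\tau$ have sum zero.  Now add over the
  distinct values $\tau$ of the $\beta_h$.
\end{proof}

Let $\Delta$ be the set of points of $[0,1]^E\times[0,1]^{E'}$ whose
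coordinates have sum $r+r'$.  For $z=(x,y)\in\Delta$, define the
orthant
$$C_z=\{(p,q)\in\mathbb{R}^E\times\mathbb{R}^{E'}\,:\,
p\geq x,\ q\leq y\},$$
where vectors are compared coordinatewise.

\begin{lemma}\label{lem:orthant}
  A point $z\in\Delta$ is in $\cP(M\frp M')$ if and only if
  $\cP(M)\times\cP(M')$ meets $C_z$.
\end{lemma}

\begin{proof}
  A basis of $M\frp M'$ meets $E$ in a subset of a basis of $M$, and
  it meets $E'$ in a superset of a basis of $M'$.  This gives the
  required point $(p,q)$ when $z$ is a vertex of $\cP(M\frp M')$, and
  taking convex combinations gives it for the other points of that
  polytope.

  Conversely, let $z=(x,y)$ and let $(p,q)\in C_z$, with $p\in\cP(M)$
  and $q\in\cP(M')$.  For $A\subseteq E$ and $B\subseteq E'$, we have
  \begin{align*}
    x(A)+y(B)&\leq p(A)+|B|\leq r_M(A)+|B|,\\
    x(A)+y(B)&\leq r+r'-y(E'-B)\leq r+r'-q(E'-B)\\
             &=r+q(B)\leq r+r_{M'}(B).
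  \end{align*}
  Equations (\ref{eq:rank}) and (\ref{eq:edmonds}) now give
  $z\in\cP(M\frp M')$.
\end{proof}

\begin{thm}\label{thm:bilinear}
  Let $M_i$ be rank-$r$ matroids on $E$, let $M'_j$ be rank-$r'$
  matroids on $E'$, and let $a_i$ and $b_j$ be real numbers.  If
  $$\bI(M)=\sum_i a_i\,\bI(M_i)\qquad\text{and}\qquad
  \bI(M')=\sum_j b_j\,\bI(M'_j),$$
  then
  $$\bI(M\frp M')=\sum_{i,j}a_ib_j\,\bI(M_i\frp M'_j).$$
  The same implication holds with $\sI$ in place of $\bI$ throughout.
\end{thm}

\begin{proof}
  For rank-$r$ matroids $K_h$ on $E$ and rank-$r'$ matroids $K'_h$ on
  $E'$, we claim that
  \begin{equation}\label{eq:transfer}
    \sum_h c_h\mathbf{1}_{\cP(K_h)\times\cP(K'_h)}=0
    \quad\text{implies}\quad \sum_h c_h\,\bI(K_h\frp K'_h)=0.
  \end{equation}
  Each term of the second sum vanishes outside $\Delta$.  For
  $z\in\Delta$, multiply the first equation by $\mathbf{1}_{C_z}$.  By
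  Lemma \ref{lem:euler}, the $c_h$ for which $\cP(K_h)\times\cP(K'_h)$
  meets $C_z$ have sum zero.  By Lemma \ref{lem:orthant}, this is the
  second equation, evaluated at $z$.

  The statement for $\bI$ follows by multiplying the two given
  equations, as functions on $\mathbb{R}^E$ and $\mathbb{R}^{E'}$, and
  applying (\ref{eq:transfer}).  Doing the same with the equations for
  $\sI$ gives
  $$\sum_{\sigma,\tau}\bI(\sigma M\frp\tau M')=
  \sum_{i,j}a_ib_j\sum_{\sigma,\tau}\bI(\sigma M_i\frp\tau M'_j),$$
  where $\sigma$ and $\tau$ range over the permutations of $E$ and
  $E'$.  Relabeling the factors does not change the isomorphism class
  of a free product, so averaging over the permutations of $E\cup E'$
  and dividing by $m!\,m'!$ completes the proof.
\end{proof}

The theorem on factors is a formal consequence.

\begin{thm}\label{thm:factors}
  If $M\frp M'$ is extremal, then so are $M$ and $M'$.
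\end{thm}

\begin{proof}
  Let $K$ be any rank-$r$ matroid on $E$.  Since $N_u\frp N_w=N_{uw}$,
  Theorem \ref{thm:bilinear} shows that $\bv_{K\frp M'}$ has the entry
  $\bv_K(u)\,\bv_{M'}(w)$ at each word $uw$ for which $u$ has length
  $m$ and $r$ ones, and that its other entries are zero.  As
  $\bv_{M'}\ne0$, the assignment $\bv_K\mapsto\bv_{K\frp M'}$ is the
  restriction of an injective linear map, and this map sends
  $\Omega_{r,m}$ into $\Omega_{r+r',m+m'}$.  If $\bv_M$ were interior
  to a segment of the first polytope, then $\bv_{M\frp M'}$ would be
  interior to a segment of the second.  So $M$ is extremal, and the
  argument for $M'$ is symmetric.
\end{proof}

\section{Free products of extremal matroids}\label{sec:converse}

The partial converse of Theorem \ref{thm:factors} rests on the case of
two factors.  We extend that case to any number of factors in Theorem
\ref{thm:many} and then specialize to semi-designs.

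\begin{thm}\label{thm:two}
  Assume that $M$ has no coloops and that each circuit of $M'$ has at
  least $r+2$ elements.  If $M$ and $M'$ are extremal, then so is
  $M\frp M'$.
\end{thm}

\begin{proof}
  Fix a decomposition $\sI(M\frp M')=\sum_h c_h\,\sI(K_h)$.  We first
  check that $M\frp M'$ has the following property.
  \begin{itemize}
  \item[($*$)] \emph{Each set of rank at most $2r$ has nullity at most
      $m-r$, and if its nullity is $m-r$, then it has at least $m$
      elements.}
  \end{itemize}
  Let $A\cup B$ have rank at most $2r$, where $A\subseteq E$ and
  $B\subseteq E'$.  The first term attains the minimum in equation
  (\ref{eq:rank}): this is clear if $B$ is independent in $M'$, and
  otherwise $r_{M'}(B)\geq r+1$, so the second term exceeds $2r$.
  Thus the nullity of $A\cup B$ is $\eta_M(A)$.  This is at most
  $m-r$, and, as $M$ has no coloops, equality forces $A=E$.

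  Property ($*$) says that certain of the numbers $\rho_{k,j}$ are
  zero.  These invariants are valuative and nonnegative, so each $K_h$
  also satisfies ($*$).

  A matroid that satisfies ($*$) has at most one $m$-set of rank $r$.
  Indeed, if $X$ and $Y$ are such sets, then $X\cup Y$ has rank at
  most $2r$, so
  $$\eta(X\cap Y)\geq\eta(X)+\eta(Y)-\eta(X\cup Y)\geq m-r.$$
  Applying ($*$) to $X\cap Y$ gives $|X\cap Y|\geq m$, so $X=Y$.  In
  $M\frp M'$ there is such a set, namely $E$, so
  $\sum_h c_h\,\rho_{m,r}(K_h)=1$.  Therefore each $K_h$ has exactly
  one $m$-set $X_h$ of rank $r$.  Set $L_h=K_h|X_h$ and
  $L'_h=K_h/X_h$.

  In the equation $\cG(M\frp M')=\sum_h c_h\,\cG(K_h)$, keep only the
  words that have $r$ ones among their first $m$ letters.  By
  (\ref{eq:cut}), the result is
  $$\cG(M)\,\cG(M')=\sum_h c_h\,\cG(L_h)\,\cG(L'_h).$$
  Erasing the last $m'$ letters of each word and dividing by $m'!$
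  gives $\cG(M)=\sum_h c_h\,\cG(L_h)$.  By (\ref{eq:universal}), this
  yields a decomposition of the extremal matroid $M$, so
  $\sI(L_h)=\sI(M)$ for all $h$.  Erasing the first $m$ letters
  instead gives $\sI(L'_h)=\sI(M')$.

  Now (\ref{eq:weak}) and Theorem \ref{thm:bilinear} give the
  pointwise inequality
  $$\sI(K_h)\leq\sI(L_h\frp L'_h)=\sI(M\frp M')$$
  for each $h$.  The right side is an average of the left sides with
  positive weights, so equality holds for each $h$.  Hence $M\frp M'$
  is extremal.
\end{proof}

\begin{thm}\label{thm:many}
  Let $M_1,\ldots,M_n$ be matroids on pairwise disjoint sets, none of
  which has a loop or a coloop.  Assume that, for some $k$ with
  $0\leq k<n$,
  \begin{equation}\label{eq:girth}
    \begin{aligned}
      r(M_i)&\leq g(M_{i+1})-2 &&\text{for } 1\leq i\leq k,\\
      \eta(M_{i+1})&\leq g(M_i^*)-2 &&\text{for } k<i<n.
    \end{aligned}
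  \end{equation}
  Then $M_1\frp\cdots\frp M_n$ is extremal if and only if each $M_i$
  is extremal.
\end{thm}

\begin{proof}
  Theorem \ref{thm:factors} gives one implication.  For the other, we
  induct on $n$; let $n\geq2$.  If $k=0$, then $M_n^*,\ldots,M_1^*$
  satisfy (\ref{eq:girth}) with $k=n-1$, so by duality we may assume
  that $k\geq1$.  The matroids $M_2,\ldots,M_n$ satisfy
  (\ref{eq:girth}) with $k-1$ in place of $k$, so
  $M'=M_2\frp\cdots\frp M_n$ is extremal.  Since
  $g(M_2)-1\leq r(M_2)$, equation (\ref{eq:rank}) shows that each set
  with fewer than $g(M_2)$ elements is independent in $M'$.  As
  $g(M_2)\geq r(M_1)+2$, Theorem \ref{thm:two} applies to
  $M_1\frp M'$.
\end{proof}

To recover Bonin's statement, it remains to check that the factors he
considers are extremal.  A matroid is a \emph{semi-design}
\cite{Bonin} if cyclic flats of equal rank have equal size and cyclic
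flats of greater rank have greater nullity.  For a matroid $K$, let
$m_j(K)$ be the largest size of a rank-$j$ flat, and let
$S_K=\{m_j(K)\,:\,0\leq j\leq r(K)\}$.  Removing the coloops from the
restriction to a flat leaves a cyclic flat of the same nullity, and
nullity is nondecreasing, so
\begin{equation}\label{eq:sizes}
  m_j(K)=j+\max\{\eta(Z)\,:\,Z\text{ is a cyclic flat of $K$ and }
  r(Z)\leq j\}.
\end{equation}
Let $F(K;S)$ be the number of maximal flags of flats of $K$ whose set
of sizes is $S$.  By \cite[Theorem 5.6]{BK}, both $F(K;S)$ and the
number of cyclic flats of a given rank and size are valuative
invariants.

\begin{lemma}\label{lem:semidesign}
  Let $M$ be a semi-design without loops or coloops.  Assume that,
  among the semi-designs $K$ with $S_K=S_M$, those that maximize
  $F(K;S_M)$ are exactly those with $\cG(K)=\cG(M)$.  Then $M$ is
  extremal.
\end{lemma}

\begin{proof}
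  The pairs $(r(Z),\eta(Z))$, for the cyclic flats $Z$ of $M$, form a
  sequence from $(0,0)$ to $(r,m-r)$ that increases strictly in both
  coordinates.  Let $(a_1,b_1),\ldots,(a_t,b_t)$ be its successive
  differences and let $w=1^{a_1}0^{b_1}\cdots1^{a_t}0^{b_t}$.  The
  cyclic flats of $N_w$ give the same pairs, so $N_w$ is a
  semi-design.  By equation (\ref{eq:sizes}), we have $S_{N_w}=S_M$,
  and $F(N_w;S_M)$ counts each maximal flag of flats that refines the
  chain of cyclic flats of $N_w$.  Thus
  $F(M;S_M)\geq F(N_w;S_M)>0$.

  Now let $\sI(M)=\sum_h c_h\,\sI(K_h)$ be a decomposition.  The
  numbers of cyclic flats of each rank and size are valuative and
  nonnegative, so each cyclic flat of $K_h$ has the rank and size of
  some cyclic flat of $M$.  Hence $K_h$ is a semi-design and
  $m_j(K_h)\leq m_j(M)$ for all $j$.  It follows that either
  $F(K_h;S_M)=0$ or $S_{K_h}=S_M$, and in both cases
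  $F(K_h;S_M)\leq F(M;S_M)$.  By averaging, equality holds for each
  $h$.  Since $F(M;S_M)>0$, we get $S_{K_h}=S_M$, and then the
  hypothesis gives $\cG(K_h)=\cG(M)$.  By (\ref{eq:universal}), we
  have $\sI(K_h)=\sI(M)$.
\end{proof}

The next result is \cite[Theorem 4.7]{Bonin}.  Conditions (i), (i$'$),
and (i$''$) there are the cases $k=n-1$, $k=0$, and $0<k<n-1$ of
(\ref{eq:girth}), and condition (ii) there is the maximality
hypothesis of Lemma \ref{lem:semidesign}.

\begin{cor}\label{cor:semidesign}
  If each of $M_1,\ldots,M_n$ satisfies the hypotheses of Lemma
  \ref{lem:semidesign}, and if \emph{(\ref{eq:girth})} holds for some
  $k$ with $0\leq k<n$, then $M_1\frp\cdots\frp M_n$ is extremal.
\end{cor}

\begin{proof}
  Combine Lemma \ref{lem:semidesign} with Theorem \ref{thm:many}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:many} is strictly
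stronger than Corollary \ref{cor:semidesign}.  The second shows where
the proof of Theorem \ref{thm:two} needs the bound on circuit sizes.

\begin{example}
  Cycle matroids of complete graphs are extremal
  \cite[Theorem 5.2]{BoninChar}, as are uniform matroids \cite{FF}.
  By Theorem \ref{thm:two}, the matroid $M(K_t)\frp U_{a,b}$ is
  extremal whenever $3\leq t\leq a<b$.  For $t\geq6$, neither $M(K_t)$
  nor this product is a semi-design: a $K_5$ subgraph and a pair of
  vertex-disjoint triangles give rank-$4$ cyclic flats of sizes $10$
  and $6$.
\end{example}

\begin{example}
  As Bonin observed, the constant $2$ in the bound cannot be lowered.
  The matroid $U_{1,2}$ is extremal and has girth $r(U_{1,2})+1$, but
  $$\sI(U_{1,2}\frp U_{1,2})=\tfrac12\,\sI(U_{1,2}\oplus U_{1,2})
  +\tfrac12\,\sI(U_{2,4})$$
  by \cite[Example 3.3]{FF}.  The free product has one $2$-set of rank
  $1$, while the matroids on the right have two and none.  Property
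  ($*$) is what rules out a decomposition of this kind.
\end{example}

\end{document}
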